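# Beyond the universal upper bound for the energy of spherical codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova proved a universal upper bound (UUB) for the energy of $M$ points on $\mathbb S^{n-1}$ with inner products at most $s$. They asked whether the first Gegenbauer coefficient of their auxiliary polynomial vanishes for every absolutely monotone potential. We prove that it does. Combining this with a new bound on the centroid of a code, we strictly improve the UUB in every dimension, for every $s\in(0,1)$, every $M$ below the Levenshtein bound, and every nonconstant absolutely monotone potential. For certain parameters, including kissing configurations of at least half the maximal size in dimensions 8 and 24, we show that the UUB is the exact optimum of the Delsarte–Yudin linear program over all degrees. There the new bound is beyond the reach of that program.

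## 1. Introduction

### 1.1. Notation

Throughout, $n\ge2$ and $0<s<1$. An *$(n,M,s)$-code* is a set $C\subset\mathbb S^{n-1}$ of $M$ points with $x\cdot y\le s$ for distinct $x,y\in C$. Its energy is
$$E_h(C)=\sum_{x\ne y}h(x\cdot y).$$
We call $h$ *absolutely monotone* if $h^{(j)}\ge0$ on $[-1,1)$ for all $j\ge1$. The sign of $h$ itself plays no role.

Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-t^2)^{(n-3)/2}dt$. Let $P_i$ be its orthogonal polynomials, with $P_i(1)=1$, and put $r_i=1/\int P_i^2\,d\mu$, so that $r_1=n$. We write $F=\sum_iF_iP_i$ for the Gegenbauer expansion of $F$. We also use two adjacent families:

- $U_l$, orthogonal for $d\nu=(1-t^2)\,d\mu$, with $U_l(1)=1$;
- $Q_l=(n-1)(P_l-P_{l+1})/(1-t)$, orthogonal for $(1-t)\,d\mu$.

We recall Levenshtein's construction [8, §§5–6]. Let $t_k^{1,0}$ and $t_k^{1,1}$ be the largest zeros of $Q_k$ and $U_k$. They satisfy $t_{k-1}^{1,1}<t_k^{1,0}<t_k^{1,1}$. Put
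$$I_{2k-1}=[t_{k-1}^{1,1},t_k^{1,0}],\qquad I_{2k}=[t_k^{1,0},t_k^{1,1}].$$
Let $m=2k-1+\varepsilon$, with $\varepsilon\in\{0,1\}$, be the least index such that $s\in I_m$. Since $s>0$, we have $m\ge3$.

Put $W_l=Q_l$ if $\varepsilon=0$ and $W_l=U_l$ if $\varepsilon=1$. These polynomials are orthogonal for $d\omega=(1-t)(1+t)^\varepsilon d\mu$. There is a $\zeta\ge0$ such that $W_k+\zeta W_{k-1}$ has zeros $-1<\beta_1<\dots<\beta_k=s$. The *Levenshtein polynomial* is
$$\Lambda(t)=\mathrm{const}\cdot(1+t)^\varepsilon(t-s)\prod_{j<k}(t-\beta_j)^2=\sum_{i=0}^m\ell_iP_i(t),\qquad \ell_0=1 .$$
It is nonpositive on $[-1,s]$. Its coefficients $\ell_0,\dots,\ell_m$ are positive and continuous in $s$ on the closed interval $I_m$. Every $(n,M,s)$-code satisfies $M\le L:=\Lambda(1)$.

Let $t_1\le\dots\le t_m$ be the zeros of $\Lambda$, with multiplicity. Let $g$ be the Hermite interpolant of $h$ at these nodes, so $\deg g\le m-1$.

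### 1.2. The best previous bound

Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova [1, Theorem 3.2] proved that, for absolutely monotone $h$, every $(n,M,s)$-code satisfies
$$E_h(C)\le \mathrm{UUB}:=g_0M^2-g(1)M+\lambda\,M(L-M),\qquad \lambda=\max_{1\le i\le m-1}\frac{g_i}{\ell_i}.\tag{1}$$
This is the Delsarte–Yudin bound $f_0M^2-f(1)M$ for $f=g-\lambda\Lambda$. They observed numerically that the maximum is attained at $i=1$, that is, $f_1=0$. They asked whether this always holds [1, Remark 3.6 and §4.4].

The bound has since been carried over to Hamming spaces [2] and to weighted codes [3]; see [4] for a recent overview. To my knowledge, (1) is still the best bound of its kind for general $(n,M,s,h)$, and the question has remained open. For individual parameters, such as $(4,24,1/2)$, semidefinite programming gives more information [9].

### 1.3. New results

Put $\lambda'=\max_{2\le i\le m}g_i/\ell_i$. Since $g_m=0$, we have $\lambda'\ge0$. Square brackets denote divided differences.

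**Theorem 1.** *For every absolutely monotone $h$,*
$$\lambda=\frac{g_1}{\ell_1}\qquad\text{and}\qquad\lambda-\lambda'\ge\frac{h[t_1,t_2]}{\ell_1}.$$
*In particular $f_1=0$, and $\lambda'<\lambda$ unless $h$ is constant.*

Now let $M<L$, and put
$$R=L/M,\qquad v_0=\sqrt{(R-1)/\ell_1}.$$
For a polynomial $\phi$ of degree at most $m$, let $\|\phi\|^2=\sum_i\phi_i^2/\ell_i$ and $\phi_+=\max(\phi,0)$. Call a pair $(\tau,\phi)$, with $\tau\in\mathbb R$, *admissible* if $\phi_+(t)^2\ge t-\tau$ on $[-1,1]$. Define
$$v_*=\max\Big\{0,\ \inf_{(\tau,\phi)\text{ admissible}}\big(\tau+R\|\phi\|^2\big)\Big\},\qquad \kappa=\frac{v_*^2}{v_0^2}.$$
These numbers do not depend on $h$, and any admissible pair bounds them from above.

**Theorem 2.** *Let $M<L$ and let $h$ be absolutely monotone. Every $(n,M,s)$-code satisfies $\big|\sum_{x\in C}x\big|\le Mv_*$ and*
$$E_h(C)\le B:=\mathrm{UUB}-(1-\kappa)(\lambda-\lambda')\,M(L-M).\tag{2}$$
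*Moreover $\kappa\le1-c_n$, where $c_n>0$ depends only on $n$. Hence $B<\mathrm{UUB}$ for every nonconstant $h$.*

A closed-form estimate for $v_*$ is given in (11). By Theorem 2, for nonconstant $h$ the UUB can be attained only when $M=L$. The assumption $s>0$ cannot be dropped, because an orthonormal basis attains (1) with $s=0$ and $M=L/2$ [1, §4.1].

The Delsarte–Yudin program [1, Theorem 2.2] minimizes $F_0M^2-F(1)M$ over all continuous $F$ with $F\ge h$ on $[-1,s]$ and $F_i\le0$ for all $i\ge1$.

**Theorem 3.** *Suppose that $s$ is the right endpoint of $I_m$ and that an $(n,L,s)$-code exists. Let $L/2\le M<L$ and let $h$ be absolutely monotone and nonconstant. Then the optimum of the Delsarte–Yudin program equals the UUB, so $B$ is strictly smaller than that optimum.*

This applies, for example, to $s=1/2$ with $n=8$ and $120\le M<240$, and with $n=24$ and $98280\le M<196560$.

Section 5 quantifies the gain. Like (1), the bound (2) is intended for $M$ comparable to $L$. For very small $M$, the trivial bound $M(M-1)h(s)$ can be better than both.

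## 2. Proof of Theorem 1

Put $\pi_j=\prod_{i\le j}(t-t_i)$. Newton's formula gives
$$g=h(t_1)+\sum_{j=1}^{m-1}h[t_1,\dots,t_{j+1}]\,\pi_j,\tag{3}$$
and the divided differences here are nonnegative. The main step is to prove
$$\frac{(\pi_j)_i}{\ell_i}\le\frac{(\pi_j)_1}{\ell_1}\qquad(1\le j\le m-1,\ 1\le i\le m).\tag{4}$$
We do this by differentiating, and then finding one polynomial $Z$ whose coefficients in the basis $U_l$ separate those of the normalized $\pi_j'$ from those of the normalized $\Lambda'$.

### 2.1. Preliminaries

We use the classical contiguous relations for Jacobi polynomials [11, Ch. IV]:
$$\begin{aligned}
(n-1)P_{l+1}&=(n-1)tU_l-(1-t^2)U_l',\\
Q_l&=(l+n-1)U_l+lU_{l-1},\\
Q_l+Q_{l+1}&=(2l+n)(1+t)U_l .
\end{aligned}\tag{5}$$
For a polynomial $A$, write $\widehat A(l)=\int AU_l\,d\nu$. The first relation and integration by parts give
$$\widehat{A'}(l)=(n-1)\int AP_{l+1}\,d\mu=(n-1)\frac{A_{l+1}}{r_{l+1}}.\tag{6}$$
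Consequently
$$\widehat{A'}(l-1)-\widehat{A'}(l)=\int AQ_l\,(1-t)\,d\mu\qquad(l\ge1).\tag{7}$$

Put $d=k-2+\varepsilon$ and $u_l=U_l(s)$. By the choice of $m$,
$$u_l>0\quad(l\le k-1),\qquad Q_l(s)>0\quad(l\le k-1+\varepsilon).$$
Define the kernel polynomials
$$K_b=\sum_{l\le b}\frac{u_l\,U_l}{\int U_l^2\,d\nu},\qquad N_b=\sum_{l\le b}\frac{Q_l(s)\,Q_l}{\int Q_l^2\,(1-t)\,d\mu}.$$
Let $\mathcal K$ be the convex cone generated by $K_0,\dots,K_d$. It consists of the polynomials $A$ of degree at most $d$ for which $\widehat A(l)/u_l$ is nonnegative and nonincreasing on $0\le l\le d$.

Finally, put $p_a=\prod_{j\le a}(t-\beta_j)$. The next lemma and its proof are a variant of Cohn and Kumar [6, Theorem 3.1]. A related monotonicity result is in [7].

**Lemma 4.** *For $a\le k-1$, the polynomial $p_a$ is a nonnegative combination of $N_0,\dots,N_a$ if $\varepsilon=0$, and of $K_0,\dots,K_a$ if $\varepsilon=1$. Moreover, $p_{k-1}$ is a positive multiple of $N_{k-1}$ or $K_{k-1}$, respectively.*

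*Proof.* The zeros of $W_k+\zeta W_{k-1}$ carry a quadrature rule for $\omega$ with positive weights $w_j$, exact up to degree $2k-2$. For $1\le a\le k$, consider the positive measure
$$\sigma_a=\sum_{j\le a}w_j\prod_{i=a+1}^k(\beta_i-\beta_j)\;\delta_{\beta_j}.$$
Let $O_{a,0},\dots,O_{a,a}$ be its monic orthogonal polynomials, where $O_{a,a}=p_a$.

We have $\sigma_{a-1}=(\beta_a-t)\sigma_a$. Also $O_{a,l}(\beta_a)>0$ for $l<a$, because $\beta_a$ is the largest point of the support of $\sigma_a$. By Christoffel's formula, for $b\le a-1$ the polynomial $O_{a-1,b}$ is a positive multiple of
$$\sum_{l\le b}\frac{O_{a,l}(\beta_a)\,O_{a,l}}{\int O_{a,l}^2\,d\sigma_a}.$$
For $a=k$, exactness of the quadrature shows that this sum is $N_b$ if $\varepsilon=0$ and $K_b$ if $\varepsilon=1$. Descending induction on $a$ finishes the proof. ∎

### 2.2. Expansions in the basis $U_l$

**Lemma 5.** *Let $1\le b\le k-1$, and suppose $x_{l-1}-x_l=Q_l(s)$ for $1\le l\le b$. Assume either that $x_b=0$, or that $\varepsilon=1$ and $x_b=(b+1)u_b$. Then $x_l/u_l$ is nonincreasing on $0\le l\le b$.*

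*Proof.* The polynomials $S_l=(U_{l-1}-U_l)/(1-t)$, $l\ge1$, have degree $l-1$ and are orthogonal for $(1-t)\,d\nu$. By the Christoffel–Darboux formula, $S_l$ is a positive combination of $U_0,\dots,U_{l-1}$. So $S_l(s)>0$ and $u_{l-1}>u_l$ for $1\le l\le b$.

Put $\gamma_l=Q_l(s)/(u_{l-1}-u_l)>0$. The first relation in (5) gives $Q_l=(1+nt)S_l-(1-t^2)S_l'$. Hence
$$(1-s)\gamma_l=1+ns-(1-s^2)\frac{S_l'(s)}{S_l(s)}.$$
The confluent Christoffel–Darboux formula gives $S_{l+1}'S_l-S_l'S_{l+1}>0$. Therefore $\gamma_1\ge\dots\ge\gamma_b$.

We claim that $x_b\le\gamma_bu_b$. This is clear if $x_b=0$. In the other case, by (5), the claim is equivalent to $u_{b-1}\le(2b+n)u_b$, and we know that $Q_{b+1}(s)>0$.

- If $b\ge2$, then (5) gives $bu_{b-1}\le Q_b(s)\le(2b+n)(1+s)u_b$, which suffices.
- If $b=1$, we need $(n+2)s\ge1$. Otherwise $Q_2(s)=(n+2)s^2+2s-1<3s-1<0$, a contradiction.

If $l\ge2$ and $x_l\le\gamma_lu_l$, then
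$$x_{l-1}=x_l+\gamma_l(u_{l-1}-u_l)\le\gamma_lu_{l-1}\le\gamma_{l-1}u_{l-1}.$$
Thus $x_l\le\gamma_lu_l$ for all $1\le l\le b$, and
$$x_{l-1}u_l-x_lu_{l-1}=(\gamma_lu_l-x_l)(u_{l-1}-u_l)\ge0.\qquad∎$$

Let $p=N_{k-1}/(1+s)$ if $\varepsilon=0$ and $p=K_{k-1}$ if $\varepsilon=1$. Put $q=(t-s)p$. By Lemma 4, the polynomials $p$, $q$ and $(1+t)^\varepsilon pq$ are positive multiples of $p_{k-1}$, $W_k+\zeta W_{k-1}$ and $\Lambda$, respectively. Write $DA=(1+t)A'+A/2$.

**Lemma 6.**

1. *We have $p=e_0+\dots+e_{k-1}$, where $e_l$ is a positive multiple of $U_l$, and $K_b=e_0+\dots+e_b$ for $b\le d$.*
2. *We have $q=cU_k+\sum_{l<k}V_le_l$, where $c>0$, $0\le V_0\le\dots\le V_{k-1}$, and $V_l=0$ for $l<d$.*
3. *If $\varepsilon=0$, then $p_a\in\mathcal K$ for $a\le k-2$, and $p_a'\in\mathcal K$ for $a\le k-1$. If $\varepsilon=1$, then $p_a\in\mathcal K$ and $Dp_a\in\mathcal K$ for $a\le k-1$.*

*Proof.* **Case $\varepsilon=0$.** The third relation in (5) gives
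$$\widehat{N_b}(l)=\frac{Q_l(s)+Q_{l+1}(s)}{2l+n}=(1+s)u_l\quad(l<b),\qquad \widehat{N_b}(b)=\frac{Q_b(s)}{2b+n}.$$
Taking $b=k-1$ proves part 1. For $b\le k-2$ we have $Q_{b+1}(s)>0$, so $0<\widehat{N_b}(b)\le(1+s)u_b$ and $N_b\in\mathcal K$.

Put $y_l=\int qQ_l\,d\omega$. Then $y_l=0$ for $l\le k-2$, while $y_{k-1}\ge0$ and $y_k>0$. Since $\widehat q(l)=(y_l+y_{l+1})/(2l+n)$, we get $V_l=0$ for $l<k-2$, and
$$0\le V_{k-2}=\frac{(1+s)\,y_{k-1}}{Q_{k-2}(s)+Q_{k-1}(s)}\le\frac{(1+s)(y_{k-1}+y_k)}{Q_{k-1}(s)}=V_{k-1}.$$
This proves part 2.

For $1\le b\le k-1$, the numbers $x_l=\widehat{N_b'}(l)$ satisfy the hypothesis of Lemma 5 with $x_b=0$, by (7). So $N_b'\in\mathcal K$, and also $N_0'=0\in\mathcal K$. Part 3 now follows from Lemma 4.

**Case $\varepsilon=1$.** Here $d=k-1$, and parts 1 and 2 are immediate. For $b\le k-1$, put $A=(1+t)K_b$ and $x_l=\widehat{A'}(l)$. By (7),
$$x_{l-1}-x_l=\int K_bQ_l\,d\nu .$$
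For $l\le b$ the right side equals $Q_l(s)$. Taking $l=b+1$ and using $x_{b+1}=0$ and (5) gives $x_b=(b+1)u_b$.

Since $DK_b=A'-K_b/2$, Lemma 5 shows that $\widehat{DK_b}(l)/u_l=x_l/u_l-\tfrac12$ is nonincreasing for $l\le b$, with last value $b+\frac12$. It vanishes for $l>b$. So $DK_b\in\mathcal K$, and part 3 follows from Lemma 4. ∎

### 2.3. The separating polynomial

Write $F\preceq G$ if $\widehat F(l)\le\widehat G(l)$ for all $l$, **with equality for $l=0$**. Products of Gegenbauer polynomials have nonnegative Gegenbauer coefficients. Together with orthogonality, this gives
$$U_iU_l\succeq0\qquad(i\ne l).$$
Let $A_{\le b}$ be the part of the $U$-expansion of $A$ with indices at most $b$, and let $A_{>b}=A-A_{\le b}$. For $b\le k-1$, Lemma 6 gives
$$\begin{aligned}
q\,p_{\le b}-p\,q_{\le b}&=q_{>b}\,p_{\le b}-p_{>b}\,q_{\le b}\\
&=c\,U_k\,p_{\le b}+\sum_{l\le b<i<k}(V_i-V_l)\,e_ie_l\ \succeq\ 0 .
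\end{aligned}\tag{8}$$

Put $\rho_l=\int e_l^2\,d\nu$ and $Z_l=pe_l/\rho_l$, so that $\widehat{Z_l}(0)=1$. For $b\le k-2$, the three-term recurrence gives
$$(t-s)\,p_{\le b}-q_{\le b}=\delta_b\Big(\frac{e_{b+1}}{\rho_{b+1}}-\frac{e_b}{\rho_b}\Big),\qquad \delta_b=\int t\,e_be_{b+1}\,d\nu>0 .$$
Multiplying by $p$ and using (8), we obtain
$$Z_0\preceq Z_1\preceq\dots\preceq Z_{k-1}.\tag{9}$$
Define
$$Z=\frac{pK_d}{\rho_0+\dots+\rho_d}=\frac{\rho_0Z_0+\dots+\rho_dZ_d}{\rho_0+\dots+\rho_d}.$$
A polynomial $F$ with $\widehat F(0)\ge0$ is called *small* if $F\preceq\widehat F(0)Z$, and *large* if $F\succeq\widehat F(0)Z$. Both classes are convex cones.

**Lemma 7.** *Let $A,\tilde A\in\mathcal K$. Then $pA$ and $A\tilde A$ are small, while $p^2$ and $qA$ are large.*

*Proof.* It suffices to treat the generators of $\mathcal K$. Let $a\le b\le d$.

By (9), the weighted average of $Z_0,\dots,Z_a$ is $\preceq Z$, so $pK_a$ is small. Next,
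$$pK_a-K_bK_a=\sum_{l\le a,\ i>b}e_le_i\succeq0,$$
so $K_aK_b$ is small.

By (9), $pe_l$ is large for $l\ge d$. Hence $p^2=pK_d+\sum_{l>d}pe_l$ is large. Finally, (8) gives $qK_b\succeq p\,q_{\le b}$. The right side is $0$ if $b<d$ and $V_d\,pe_d$ if $b=d$. So $qK_b$ is large. ∎

### 2.4. Conclusion

Let $1\le j\le m-1$. Then $\pi_j=(1+t)^\varepsilon p_ap_b$ for some $a,b\le k-1$. If $\varepsilon=0$, then
$$\pi_j'=p_a'p_b+p_ap_b',\qquad (pq)'=p^2+2qp'.$$
If $\varepsilon=1$, then
$$\pi_j'=p_a\,Dp_b+p_b\,Dp_a,\qquad \big((1+t)pq\big)'=(1+s)p^2+q\,(p+2Dp).$$
In both cases, Lemmas 6 and 7 show that $\pi_j'$ is small and $\Lambda'$ is large. By (6), this means that $(\pi_j)_1\ge0$ and, for $i\ge1$,
$$\frac{(\pi_j)_i}{r_i}\le\frac{(\pi_j)_1}{n}\,\widehat Z(i-1),\qquad \frac{\ell_i}{r_i}\ge\frac{\ell_1}{n}\,\widehat Z(i-1).$$
These two inequalities imply (4).

The term $j=1$ in (3) contributes $h[t_1,t_2]$ to $g_1$ and nothing to $g_i$ for $i\ge2$. Applying (4) to the remaining terms gives
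$$\frac{g_i}{\ell_i}\le\frac{g_1-h[t_1,t_2]}{\ell_1}\qquad(2\le i\le m).$$
By Bernstein's theorem, $h$ is a power series in $1+t$ whose nonconstant terms have nonnegative coefficients. If $h$ is nonconstant, then $h'>0$ on $(-1,1)$. Since $t_2>-1$, we get $h[t_1,t_2]>0$. This proves Theorem 1. ∎

We record a by-product:
$$ns\le\ell_1\le n,\qquad \ell_i\ge r_i\,s\,U_{i-1}(s)\quad(1\le i\le k-1).\tag{10}$$
Indeed, $\ell_1/n=\int t\Lambda\,d\mu\ge s$ because $(t-s)\Lambda\ge0$. Also, $1-\ell_1/n$ is a positive multiple of $\int pq\,d\omega$, which is nonnegative because $p$ and $q$ are nonnegative combinations of the $W_l$. The last inequality follows from $\widehat Z(l)\ge\widehat{Z_0}(l)=u_l$ for $l\le d$.

In particular, as $s\to1$ with $n$ fixed, $\ell_1\to n$ and $\liminf\ell_i\ge r_i$ for each $i$.

## 3. Proof of Theorem 2

### 3.1. The centroid

The next lemma localizes the Levenshtein bound, which is the case $\phi=1$. It combines Delsarte's inequality for weighted codes (cf. [3]) with the Cauchy–Schwarz argument familiar from the large sieve [5]. Its use below is modelled on the level-1 inequality for Boolean functions [10].

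**Lemma 8.** *Let $C$ be an $(n,M,s)$-code, let $z\in\mathbb S^{n-1}$, and let $\deg\phi\le m$. Then*
$$\sum_{x\in C}\phi_+(z\cdot x)^2\le L\|\phi\|^2 .$$

*Proof.* Put $w_x=\phi_+(z\cdot x)$, $\Sigma=\sum_xw_x^2$ and $a_i=\sum_xw_xP_i(z\cdot x)$. The kernel $P_i(x\cdot y)$ is positive semidefinite and $P_i(1)=1$, so
$$a_i^2\le\sum_{x,y}w_xw_yP_i(x\cdot y).$$
Since $w_x\ge0$ and $\Lambda\le0$ on $[-1,s]$,
$$\sum_i\ell_ia_i^2\le\sum_{x,y}w_xw_y\Lambda(x\cdot y)\le L\Sigma .$$
On the other hand, $\Sigma=\sum_xw_x\phi(z\cdot x)=\sum_i\phi_ia_i$. By Cauchy–Schwarz, $\Sigma^2\le\|\phi\|^2L\Sigma$. ∎

If $(\tau,\phi)$ is admissible, Lemma 8 gives $\sum_xz\cdot x\le M\tau+L\|\phi\|^2$ for every unit vector $z$. Hence $|\sum_xx|\le Mv_*$.

### 3.2. The energy

Put $M_i=\sum_{x,y\in C}P_i(x\cdot y)\ge0$. From $\sum_{x,y}\Lambda(x\cdot y)\le LM$ we get
$$\sum_{i\ge1}\ell_iM_i\le M(L-M).$$
The centroid bound gives
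$$\ell_1M_1\le\ell_1M^2v_*^2=\kappa\,M(L-M).$$
By the Hermite remainder formula, $h-g=h[t_1,\dots,t_m,t]\,\pi_m\le0$ on $[-1,s]$. Therefore
$$E_h(C)\le E_g(C)=g_0M^2-g(1)M+\sum_{i\ge1}g_iM_i .$$
By Theorem 1, $g_1=\lambda\ell_1$ and $\lambda\ge\lambda'\ge0$. Thus
$$\sum_{i\ge1}g_iM_i\le\lambda'\sum_{i\ge1}\ell_iM_i+(\lambda-\lambda')\ell_1M_1\le\big(\lambda'+\kappa(\lambda-\lambda')\big)M(L-M).$$
This is (2).

### 3.3. The gain is positive

Put $b=\ell_1v_0$, so that $1+bv_0=R$. Let $\chi(t)=(t-v_0)^2(1+nv_0t)$, which has degree $3\le m$. Define
$$\Gamma=\chi_0+v_0\chi_1=\int(t-v_0)^2(1+nv_0t)^2\,d\mu=\frac{(1-nv_0^2)^2}{n}+\frac{2(n-1)v_0^2}{n+2}>0,$$
$$\eta=\min\Big\{\frac{b^2}{2(1+b)(1+nv_0)},\ \frac{\Gamma}{\|\chi\|^2}\Big\}>0 .$$
We claim that
$$v_*\le\max\Big\{0,\ v_0-\frac{\eta\,\Gamma}{2b}\Big\}.\tag{11}$$

Let $\psi=1+bt-\eta\chi$ and $\tau=v_0-R/(2b)$. Take $t\in[-1,1]$ with $t>\tau$, and put $y=1+bt$. Then $R/2<y\le1+b$ and
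$$2Rb\,(t-\tau)=y^2-b^2(t-v_0)^2 .$$
Hence, by the first entry in the definition of $\eta$,
$$\sqrt{2Rb\,(t-\tau)}\le y-\frac{b^2(t-v_0)^2}{2y}\le y-\eta\chi(t)=\psi(t).$$
So $(\tau,\phi)$ is admissible for $\phi=\psi/\sqrt{2Rb}$. By the second entry,
$$\|\psi\|^2=R-2\eta\Gamma+\eta^2\|\chi\|^2\le R-\eta\Gamma .$$
Thus $\tau+R\|\phi\|^2\le v_0-\eta\Gamma/(2b)$. This proves (11), and hence $\kappa<1$.

It remains to make this uniform in $s$ and $M$. The coefficients $\ell_1,\ell_2,\ell_3$ are positive and continuous on each $I_m$ with $m\ge3$. By (10), they are therefore bounded below on $0<s<1$ by a positive constant depending only on $n$. Also $\ell_1\le n$.

If $v_0\le2$, then $\Gamma$ is bounded below and $\|\chi\|$ is bounded above in terms of $n$. So $\eta\ge c\,v_0^2$ and $\eta\Gamma/(2b)\ge c'v_0$, with $c,c'>0$ depending only on $n$. If $v_0\ge2$, the admissible pair $(1,0)$ gives $v_*\le1\le v_0/2$. In both cases $\kappa\le1-c_n$. ∎

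## 4. Proof of Theorem 3

Let $X$ be an $(n,L,s)$-code. At the common endpoint $s$ of $I_m$ and $I_{m+1}$, the Levenshtein polynomials of degrees $m$ and $m+1$ give the same bound $L$ [8]. Equality in these two bounds shows that $M_i(X)=0$ for $1\le i\le m+1$, and that all inner products of distinct points of $X$ are zeros of $\Lambda$.

Put $c=R-1\in(0,1]$ and define
$$T(F)=\sum_{x,y\in X}(1+c\,x\cdot y)\,F(x\cdot y),\qquad H=\sum_{x\ne y\in X}(1+c\,x\cdot y)\,h(x\cdot y).$$
For $i\ge1$, the polynomial $tP_i$ is a nonnegative combination of $P_{i-1}$ and $P_{i+1}$. Hence
$$T(1)=L^2,\qquad T(P_i)\ge0\quad(i\ge1),\qquad T(P_i)=0\quad(2\le i\le m).$$

Let $F$ be feasible for the program. Its Gegenbauer series converges uniformly by Schoenberg's theorem (see [1, §2]). Since $1+c\,x\cdot y\ge0$,
$$F_0L^2\ge T(F)\ge RL\,F(1)+H .$$
Dividing by $R^2$ gives $F_0M^2-F(1)M\ge H/R^2$.

Now take the feasible polynomial $f=g-\lambda\Lambda$. The first inequality is an equality because $\deg f\le m$ and, by Theorem 1, $f_1=0$. The second is an equality because $f=h$ at the zeros of $\Lambda$. So the optimum is $H/R^2=\mathrm{UUB}$, and Theorem 2 completes the proof. ∎

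## 5. The size of the improvement

### 5.1. Asymptotics

The gain appears in the leading term.

**Proposition 9.** *Fix $n$ and a bounded absolutely monotone $h$, and put $\bar h_i=\int hP_i\,d\mu$. Let $s\to1$ and $M/L\to\theta\in(0,1)$. Choose $\tau$ with $\mu([\tau,1])=\theta$, and put*
$$v_\theta=\frac1\theta\int_\tau^1t\,d\mu,\qquad \kappa_\theta=\frac{n\theta v_\theta^2}{1-\theta}.$$
*Then $\kappa_\theta<1$, and*
$$\lim\frac{\mathrm{UUB}}{M^2}=\bar h_0+\frac{1-\theta}\theta\,\bar h_1,\qquad \limsup\frac{B}{M^2}\le\bar h_0+\frac{1-\theta}{\theta}\big(\kappa_\theta\bar h_1+(1-\kappa_\theta)\bar h_2\big).$$

For example, on $\mathbb S^2$ we have $\kappa_\theta=3\theta(1-\theta)\le3/4$.

*Proof.* Bessel's inequality for the indicator function of $[\tau,1]$ gives $\theta^2+n\theta^2v_\theta^2<\theta$, that is, $\kappa_\theta<1$.

For a fixed polynomial $\phi$, (10) gives $\limsup\|\phi\|^2\le\int\phi^2d\mu$. Approximating $\sqrt{(t-\tau)_+}$ uniformly from above by polynomials, we get
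$$\limsup v_*\le\tau+\frac1\theta\int(t-\tau)_+\,d\mu=v_\theta .$$
Since $\ell_1\to n$, it follows that $\limsup\kappa\le\kappa_\theta$.

Given $\delta>0$, split the power series of $h$ in $1+t$ as $h=h^*+h^{**}$, where $h^*$ is a partial sum and $0\le h^{**}\le\delta$. For large $m$ we have $g=h^*+g^{**}$, where $g^{**}$ interpolates $h^{**}$.

The polynomials $U_l$, $Q_l$ and $1+t$ have nonnegative Gegenbauer coefficients. By Lemma 4, so do the $\pi_j$, and hence so does $g^{**}$. The Hermite remainder formula on $(s,1)$ gives $g^{**}(1)\le\delta$. Thus $0\le g_i^{**}\le\delta$ for all $i$, and Theorem 1 gives $g_i^{**}/\ell_i\le\delta/\ell_1$ for $1\le i\le m$.

Using (10) and letting $\delta\to0$, we find that $g(1)$ stays bounded and
$$g_0\to\bar h_0,\qquad\lambda\to\bar h_1,\qquad\limsup\lambda'\le\sup_{i\ge2}\bar h_i .$$
Finally, $(n-1)(\bar h_i-\bar h_{i+1})=\int hQ_i\,(1-t)\,d\mu\ge0$ for $i\ge1$, by Rodrigues' formula applied to each power of $1+t$. So the supremum equals $\bar h_2$, and $\bar h_2\le\bar h_1$. Substituting in (1) and (2) finishes the proof. ∎

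### 5.2. Examples

For $0<\alpha<\beta$, let $\phi$ be the cubic Hermite interpolant of $\sqrt{t-\tau}$ with double nodes $\tau+\alpha^2$ and $\tau+\beta^2$. The fourth derivative of the square root is negative, so $(\tau,\phi)$ is admissible.

The table uses these pairs and the Newton potential $h(t)=(2-2t)^{1-n/2}$. The first two cases are examples from [1, §§4.2–4.3]. Entries are rounded.

| $(n,M,s)$ | $(3,12,\frac12)$ | $(5,11,0.13285\ldots)$ | $(8,200,\frac12)$ |
|---|---|---|---|
| $L$ | $93/7$ | $13.301$ | $240$ |
| $\ell_1,\ell_2,\ell_3$ | $2.812,\ 3.746,\ 3.303$ | $3.861,\ 5.337,\ 3.103$ | $8,\ 25,\ 52$ |
| $\lambda,\ \lambda'$ | $0.1758,\ 0.0637$ | $0.1215,\ 0.0357$ | $0.1422,\ 0.0773$ |
| $\tau,\alpha,\beta$ | $-0.8,\ 0.7,\ 1.2$ | $-0.55,\ 0.7,\ 1.2$ | $-0.4,\ 0.5,\ 0.9$ |
| $v_0$ | $0.195$ | $0.233$ | $0.158$ |
| $v_*$ is at most | $0.120$ | $0.197$ | $0.126$ |
| UUB of [1] | $101.38$ | $41.90$ | $13204.86$ |
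| **$B$ is at most** | **100.32** | **41.29** | **13016** |

In the first case the universal lower bound is $98.33$, so Theorem 2 removes about a third of the energy strip of [1]. In the third case, Theorem 3 shows that no Delsarte–Yudin function of any degree gives a bound below $13204.86$.
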